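\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
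\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\trdeg}{\operatorname{trdeg}}

\title{Principal bundles over noncommutative tori and $q$-difference equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of principal bundles (faithfully flat Hopf--Galois extensions) over a simple quantum torus of any dimension, for any finitely generated structure Hopf algebra with bijective antipode, when the ranks of the associated bundles grow polynomially. Up to two explicit gradings, every such bundle comes from linear $q$-difference equations on a commutative torus. For a semisimple group of adjoint type this classifies the irreducible bundles, those in which the base has trivial commutant. No irreducible bundle of polynomial growth has a Drinfeld--Jimbo structure group at a parameter that is not a root of unity. Over a generic torus of dimension at least three, none has a semisimple structure group. The gauge group is always finite dimensional.
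\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gauge theory on a noncommutative torus is usually a theory of projective modules, and so its structure group is $U(N)$ \cite{CDS}. For other groups one needs principal bundles, whose algebraic counterparts are Hopf--Galois extensions $B\subseteq A$. Aschieri, Landi and Pagani \cite{ALP} constructed the gauge group of such an extension when $A$ is quasi-commutative, and proved that Drinfeld twists leave it unchanged. Their hypothesis makes the base $B$ central. They point to noncommutative tori as the next bases to consider, and suggest that Hopf--Galois extensions may be a way to treat groups like $SU(N)$ and $SO(N)$ there. This raises a basic question: which principal bundles does a noncommutative torus carry? \\

Earlier answers concern special cases. Bundles with an additional triangular symmetry are constructed by twisting in \cite{ABPS,ALP2}. Schwieger and Wagner \cite{SW1} classified the finite coverings of a $C^*$-algebraic torus to which the translations lift ergodically, and studied coverings with finite abelian group. Their factor systems \cite{SW2} encode free actions over any base, but do not say which ones exist over a given base. A circle bundle over a torus with real multiplication is studied in \cite{Cacic}. Bundles with abelian structure group are governed by invertible bimodules, which for algebraic quantum tori were determined in \cite{BRT,Tik}. A non-abelian group requires bimodules of higher rank. To our knowledge no classification was known in that case, even in dimension two.

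An example shows what to expect. Let $B$ be generated by invertible $u,v$ with $vu=quv$, let $G$ be a complex matrix group, and fix a loop $\mathbf a\in G(\IC[z^{\pm1}])$. Adjoin to $B$ the coordinate ring $\cO(G)$, whose matrix of coordinates we call $\mathbf g$, with the relations
\begin{equation}\label{intro}
u\,\mathbf g\,u^{-1}=\mathbf g\,,\qquad v\,\mathbf g\,v^{-1}=\mathbf a(u)\,\mathbf g\,.
\end{equation}
Right translation of $\mathbf g$ makes this a principal $G$-bundle over $B$. Here $\mathbf g$ is a fundamental solution of the equation $f(qz)=\mathbf a(z)f(z)$, as in Picard--Vessiot theory \cite{vdPS}. The link between such equations and modules over the quantum torus is well known, see e.g.\ \cite{BEG}. The point of the present paper is the converse: this construction and its version in several variables account for all principal bundles, up to affine symmetries of the torus. \\

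We work, as in \cite{ALP}, with polynomial coordinate algebras. The base is a simple quantum torus of any dimension. We assume that the ranks of the associated bundles grow polynomially. This holds when the total space has finite Gelfand--Kirillov dimension. It also holds for any classical or Drinfeld--Jimbo structure group when each associated bundle has the rank of the corresponding representation.

Theorem \ref{thm:structure} describes all such bundles. The total space is graded by a virtually nilpotent group of linear maps, and the neutral component is graded by a group of translations. What remains is induced from $q$-difference modules on a commutative torus.

We then consider irreducible bundles, those in which only scalars commute with $B$. For a cosemisimple Hopf algebra of adjoint type we show that an irreducible bundle is induced from a unique reduced $q$-difference torsor, which has a central base (Theorem \ref{thm:irr}). The Hopf algebra is necessarily cotriangular and the torsor is quasi-commutative. Thus the hypotheses of \cite{ALP} reappear as conclusions. For a semisimple group of adjoint type we obtain a classification (Corollary \ref{cor:class}). In dimension two it says that each irreducible bundle has the form \eqref{intro} after a monomial change of coordinates. For $SL(N)$ and the other semisimple groups, the irreducible bundles are finite abelian coverings of the adjoint ones. Drinfeld--Jimbo quantum groups never occur (Corollary \ref{cor:DJ}), and generic tori of dimension at least three have no irreducible bundle with semisimple group (Corollary \ref{cor:generic}). Gauge groups are linear algebraic groups (Proposition \ref{prop:gauge}). So in this setting Hopf--Galois extensions do give bundles with simple structure group, but they give no local gauge freedom. We make no claim about smooth or $C^*$-completions. \\

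The proof reduces the associated bimodules modulo primes, where they are supported on correspondences of an ordinary torus. This use of supports follows Kontsevich \cite{Kon}; related reductions appear in \cite{CEW,Tik}. In \S\ref{sec:corr} we apply Trofimov's theorem \cite{Tro} to the generic graph of the correspondence, an object studied for curves in \cite{Kri}, and show that the correspondence is linear on a coisotropic sublattice. In \S\ref{sec:bimod} we carry this back to characteristic zero by means of a bound independent of the prime. The applications to bundles are in \S\ref{sec:HG}.

\subsection{Background material}\label{sec:bg}~\\[.5em]
Let $\Lambda=\IZ^n$ and $V=\Lambda\ot\IQ$. The \textbf{quantum torus} $B$ is the complex algebra generated by $u_1^{\pm1},\dots,u_n^{\pm1}$ with $u_iu_j=q_{ij}u_ju_i$. It is a Noetherian domain with a basis of monomials $u^m$, $m\in\Lambda$, and $u^mu^{m'}=\beta(m,m')u^{m'}u^m$ for an alternating bicharacter $\beta$. The \emph{support} of an element of $B$, or of $B^r$, is the set of exponents that occur in it. We always assume that $\beta$ is nondegenerate, which means that $B$ is simple \cite{MP}.

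The bicharacter extends to a nondegenerate alternating $\IQ$-bilinear map
$$\omega:V\times V\longrightarrow\IC^\times\ot\IQ\,.$$
We write $\perp$ for orthogonality with respect to $\omega$, and $\Sp(\omega)\subseteq\GL(V)$ for the group preserving $\omega$. A \emph{transvection} is an element $g\in\Sp(\omega)$ such that $g-1$ has rank one. A subgroup $M\subseteq\Lambda$ is \textbf{coisotropic} if $\Lambda/M$ is torsion free and $M_\IQ^\perp\subseteq M_\IQ$.

\begin{lem}\label{lem:lin}
Let $g\in\Sp(\omega)$.
\begin{enumerate}[(i)]
\item $\ker(g-1)=((g-1)V)^\perp$.
\item If $1$ is an eigenvalue of $g$ of algebraic multiplicity at least $n-1$, then $g$ is unipotent. In particular transvections are unipotent.
\item If $g,g'$ are transvections and the images of $g-1$ and $g'-1$ are not orthogonal, then $\langle g,g'\rangle$ contains a non-abelian free group.
\end{enumerate}
\end{lem}
\begin{proof}
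Part (i) follows from $\omega((g-1)x,y)=\omega(x,(g^{-1}-1)y)$. In (ii), an eigenvector with eigenvalue different from $1$ would be orthogonal to itself and to the generalised $1$-eigenspace, hence to $V$. In (iii), $g$ and $g'$ act on the plane spanned by the two images as nontrivial upper and lower triangular unipotent matrices. High powers of these generate a free group.
\end{proof}

Scalars act centrally on all bimodules. A $B$-bimodule is \textbf{finite} if it is finitely generated and projective on both sides. The rank $\rk$ of a bimodule is its rank as a left module. A nonzero subquotient of a finite bimodule has positive rank. Otherwise one nonzero element of $B$ would kill a finite set of right generators, and the left annihilator would be a proper nonzero ideal. Hence finite bimodules have finite length.

Throughout, $H$ is a finitely generated complex Hopf algebra with bijective antipode. A \textbf{principal $H$-bundle} over $B$ is a right $H$-comodule algebra $(A,\delta)$ with $A^{coH}=B$, faithfully flat over $B$, whose canonical map
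$$\chi:A\ot_BA\longrightarrow A\ot H\,,\qquad a'\ot a\longmapsto a'a_{(0)}\ot a_{(1)}$$
is bijective. Isomorphisms of bundles are required to be the identity on $B$. The automorphisms form the \textbf{gauge group} $\Aut_B(A)$.

A finite dimensional left $H$-comodule $L$ has the associated bimodule $X_L=A\,\square_H L$. The functor $L\mapsto X_L$ is exact and monoidal \cite{Sch}. It therefore preserves duals, and each $X_L$ is finite. For a finite dimensional subcoalgebra $C\subseteq H$ we put $A(C)=\delta^{-1}(A\ot C)\simeq X_C$. Exactness gives $A(C)^j=A(C^j)$.

\begin{defi}
The bundle $A$ has \textbf{polynomial growth} if, for each $C$, the rank of $A(C^j)$ is bounded by a polynomial in $j$. It is \textbf{irreducible} if the commutant $A^B$ of $B$ in $A$ is $\IC$.
\end{defi}

If $A(C)=BF$ with $F$ finite dimensional, then $A(C^j)=BF^j$. So finite Gelfand--Kirillov dimension of $A$ implies polynomial growth. Finite Gelfand--Kirillov dimension of $H$ implies it as well, provided $\rk X_L=\dim L$ for all $L$.

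\section{Correspondences of polynomial growth on a torus}\label{sec:corr}

This section is commutative. The quantum torus enters only through the form $\omega$, and only in \S\ref{sec:linear}.

\subsection{Valuations and slopes}~\\[.5em]
Let $\kappa$ be an algebraically closed field of characteristic $p>0$ and let $\Lambda'\subseteq\Lambda$ have finite index. Put $Z=\kappa[\Lambda']$ and $T=\operatorname{Spec}Z$. Let $\Omega$ be an algebraic closure of the fraction field of $Z$, and $\cO$ the integral closure of $Z$ in $\Omega$. We denote by $\Aut(\cO)$ the group of $\kappa$-automorphisms and by $U$ the profinite subgroup that fixes $Z$ pointwise. For $s\in\Aut(\cO)$, the kernel of
\begin{equation}\label{point}
Z\ot Z\longrightarrow\Omega\,,\qquad f\ot f'\longmapsto f\,s(f')
\end{equation}
defines an irreducible correspondence $\cZ_s\subseteq T\times T$.

The group $\cV=\cO^\times/\kappa^\times$ is a rational vector space containing $V$. We write it additively and use the same letter for a unit and its class. The group $\Aut(\cO)$ acts linearly on $\cV$.

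By a \emph{valuation} we mean a real valuation of $\Omega$ that is trivial on $\kappa$. It defines a linear form on $\cV$. We call $v$, and also $\nu=v|_V$, \emph{generic} if $\nu$ is injective. Every $\nu\in V_\IR^*$ comes from a valuation. For $c\in Z$ let $\nu(c)$ be the minimum of $\nu$ on the support of $c$. Then $v(c)\geq\nu(c)$, with equality for generic $v$. The value group of a generic $v$ is therefore $\nu(V)$, and there is a unique linear retraction $\rho_v:\cV\to V$ with $v=\nu\circ\rho_v$.

\begin{defi}
The \textbf{slope} of $s\in\Aut(\cO)$ at a generic valuation $v$ is the endomorphism $g(s,v)=\rho_v\circ s|_V$ of $V$.
\end{defi}

If $g(s,v)$ is invertible, then $v\circ s$ is generic and
\begin{equation}\label{cocycle}
g(ss',v)=g(s,v)\,g(s',v\circ s)\,.
\end{equation}
Let $x\in\cO^\times$ have minimal polynomial $t^d+c_1t^{d-1}+\dots+c_d$ over $Z$. Its Newton polygon gives
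\begin{equation}\label{newton}
\min_{\tau\in U}v(\tau x)\ \geq\ \varphi_x(\nu):=\min_j\frac{\nu(c_j)}{j}\,,
\end{equation}
with equality for generic $v$. The function $\varphi_x$ is concave and continuous. We use three elementary facts.
\begin{enumerate}[(V1)]
\item As $v$ varies, $\rho_v(x)$ takes finitely many values. Indeed two terms of the minimal equation of $x$ must have the same valuation.
\item If $\rho_v(x)$ does not depend on $v$, then $x\in V$. Indeed, after dividing by a monomial we have $\varphi_x=0$, so all $c_j$ are constant.
\item For a prime $\fq$ of $\cO$, the units congruent to a constant modulo $\fq$ form a subspace $J_\fq\subseteq\cV$. If $\trdeg\cO/\fq\geq n-1$, then $\dim(J_\fq\cap sV)\leq1$ for all $s$, because $\cO$ is integral over $s(Z)$.
\end{enumerate}

\subsection{Finite orbits and affine symmetries}~\\[.5em]
The first lemma gives a condition under which a finite equivalence relation on $T$ is linear.

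\begin{lem}\label{lem:finite}
Let $U\subseteq\Sigma\subseteq\Aut(\cO)$ be a group all of whose slopes are invertible. Assume that $g'g^{-1}$ is unipotent whenever $g,g'$ are slopes of the same element and $g'-g$ has rank one. If all elements of $V$ have finite $\Sigma$-orbits in $\cV$, then $\Sigma V=V$.
\end{lem}
\begin{proof}
The span $W$ of $\Sigma V$ is finite dimensional and $\Sigma$ acts on it through a finite group. Let $\Delta\subseteq W_\IR^*$ be the set of restrictions of valuations. It is the tropicalization of an irreducible $n$-dimensional subvariety of a torus. By the structure theorem of tropical geometry, it is the support of a balanced rational fan of pure dimension $n$, connected through codimension one \cite{BiGr,CP,MS}. Let $\Delta_0\subseteq\Delta$ be the closure of the set of restrictions of generic valuations. Both sets are stable under $\Sigma$. Let $\pr:\Delta\to V_\IR^*$ be the restriction map. By (V1), $\Delta_0$ lies in finitely many graphs $\{\nu\circ\rho_v|_W:\nu\in V_\IR^*\}$. Hence $\pr$ maps $\Delta_0$ onto $V_\IR^*$ with fibres of bounded size.

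We first show that $\pr$ has finite fibres on all of $\Delta$. For $\xi\in\Delta$ let $\Pi(\xi)$ be the convex hull of the points $\pr(\xi\circ s)$, $s\in\Sigma$. For $m\in V$ let $\psi_m$ be the minimum of the $\varphi_x$ with $x\in\Sigma m$; it is concave and continuous. By \eqref{newton}, the minimum of $m$ on $\Pi(\xi)$ is at least $\psi_m(\pr\xi)$, with equality for $\xi\in\Delta_0$. So for $\xi\in\Delta_0$ the polytope $\Pi_\nu:=\Pi(\xi)$ depends only on $\nu=\pr\xi$, and $\Pi(\xi)\subseteq\Pi_{\pr\xi}$ for every $\xi\in\Delta$.

A vertex $\nu''$ of $\Pi_\nu$ has $\Pi_{\nu''}=\Pi_\nu$, that is, $\psi_m(\nu'')=\psi_m(\nu)$ for all $m$. By concavity, $\nu'\in\Pi_\nu$ implies $\Pi_{\nu'}\subseteq\Pi_\nu$. Applying this in both directions gives
\begin{equation}\label{poly}
\Pi_{\pr(\xi\circ s)}=\Pi_{\pr\xi}\qquad(\xi\in\Delta,\ s\in\Sigma)\,.
\end{equation}
The number of $\nu$ with a given polytope $\Pi_\nu$ is bounded. Indeed a point of $\Delta_0$ over such a $\nu$ has a translate that lies over a chosen vertex. Since $\xi$ is determined by the points $\pr(\xi\circ s)$, the fibres of $\pr$ are finite.

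It follows that each maximal cone of $\Delta$ projects injectively, and so lies in one of the graphs above. If they all lie in the same graph, then $W=V$ by (V2). Otherwise there is a cone $\theta$ of codimension one whose adjacent maximal cones do not all lie in one graph. By balancing there are at least three of them. Two of them, $\sigma$ and $\sigma'$, then project to the same side of the hyperplane spanned by $\pr\theta$. They lie in the graphs of distinct retractions $\rho,\rho'$. Choose $s\in\Sigma$ such that the slopes $g=\rho s|_V$ and $g'=\rho's|_V$ differ. As $\nu\circ g=\nu\circ g'$ on the hyperplane, $t=g'g^{-1}$ is a nontrivial unipotent map that fixes this hyperplane and preserves its two sides.

If $\nu\in\pr\sigma'$ and $\nu\circ t\in\pr\sigma$, then \eqref{poly} gives
$$\Pi_\nu=\Pi_{\nu\circ g'}=\Pi_{(\nu\circ t)\circ g}=\Pi_{\nu\circ t}\,.$$
For any $k$, take $\nu$ strictly on the side of $\pr\sigma$ and close enough to a relative interior point of $\pr\theta$. Then $\nu,\nu\circ t,\dots,\nu\circ t^k$ are distinct points of $\pr\sigma\cap\pr\sigma'$ with the same polytope. For large $k$ this contradicts the bound above.
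\end{proof}

An \emph{affine automorphism} of a torus is a group automorphism followed by a translation. The next lemma is a special case of results of Pink and Roessler \cite{PR}. In positive characteristic it has a short proof.

\begin{lem}\label{lem:jets}
Let $Y$ be an irreducible closed subvariety of a torus $\mathbb T$ over $\kappa$, and let $\operatorname{St}=\{t\in\mathbb T(\kappa):tY=Y\}$. There is an integer $e$ with the following property. If an affine automorphism $\phi$ preserves $Y$ and its linear part is congruent to $1$ modulo $p^e$, then $\phi(y)\in\operatorname{St}\cdot y$ for all $y\in Y$.
\end{lem}
\begin{proof}
For $y$ in the smooth locus $Y^\circ$, let $Y_{y,j}$ be the $j$-th infinitesimal neighbourhood of $y$ in $Y$. These form a finite flat family over $Y^\circ$. Hence the condition $t\,Y_{y,j}\subseteq Y$ defines a closed subset of $Y^\circ\times\mathbb T$. These subsets decrease with $j$, and their intersection is $Y^\circ\times\operatorname{St}$ by Krull's theorem. So they equal $Y^\circ\times\operatorname{St}$ from some $j$ on. Take $p^e>j$. The coordinates of $x\mapsto\phi(x)x^{-1}$ are $p^e$-th powers, so this map is constant on $Y_{y,j}$. Its value $t$ satisfies $t\,Y_{y,j}=\phi(Y_{y,j})\subseteq Y$, and so lies in $\operatorname{St}$. The claim for all $y$ follows by density.
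\end{proof}

\subsection{Linearity on a coisotropic subspace}\label{sec:linear}~\\[.5em]
Let $\Gamma$ be a subgroup of $\Sp(\omega)$. Consider the unipotent $h\in\Gamma$ such that either $h$ is a transvection or all vectors of $(h-1)V$ have finite $\Gamma$-orbit. Let $I$ be the span of the spaces $(h-1)V$ for these $h$, and put
\begin{equation}\label{defM}
M(\Gamma)=\Lambda\cap I^\perp\,.
\end{equation}
The space $I^\perp$ is $\Gamma$-stable. By Lemma \ref{lem:lin}(i), each of these $h$ fixes it pointwise.

\begin{thm}\label{thm:corr}
Let $p>n+1$ and let $N$ be prime to $p$. Let $S\subseteq\Aut(\cO)$ satisfy $U\subseteq S=S^{-1}=USU$, with $|S^j/U|$ bounded by a polynomial in $j$. Assume that the slopes of the elements of $S$ generate a subgroup $\Gamma$ of $\Sp(\omega)\cap\GL(\Lambda[1/N])$, and put $M=M(\Gamma)$. Then:
\begin{enumerate}[(i)]
\item $M$ is coisotropic, and $\Gamma$ acts on $M_\IQ$ through a virtually nilpotent group;
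\item each $s\in S$ preserves $M_\IQ$, and agrees there with each of its slopes;
\item if $s,s'\in S$ and $\dim(\cZ_s\cap\cZ_{s'})\geq n-1$, then $s=s'$ on $M_\IQ$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\Sigma=\langle S\rangle$. By \eqref{cocycle} all its slopes lie in $\Gamma$. Let $W_\IZ\subseteq\cV$ be the subgroup generated by $\Sigma\Lambda'$, and $W$ its rational span.

\smallskip\noindent
\emph{Step 1: a normal subgroup.} Join $sU$ to $ss'U$ for $s'\in S$. This makes $\Sigma/U$ a connected, locally finite, vertex-transitive graph of polynomial growth. Trofimov's theorem \cite{Tro} says that such a graph has an invariant partition into finite blocks, such that the quotient graph has a virtually nilpotent automorphism group with finite vertex stabilisers. Let $b$ be the size of a block, and $\cN\subseteq\Sigma$ the kernel of the action on the blocks. Then $\Sigma/\cN$ is virtually nilpotent. The subgroup $U\cap\cN$ is closed and of finite index in $U$, hence open. Also $U$ has finite index in $U\cN$.

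By Lemma \ref{lem:lin}(ii), Lemma \ref{lem:finite} applies to $U\cN$. So $\cN$ preserves $V$ and acts on it through a finite subgroup $F\subseteq\Gamma$. Since $p>n+1$, the order of $F$ is prime to $p$. Being normal, $\cN$ preserves each $sV$, $s\in\Sigma$.

\smallskip\noindent
\emph{Step 2: $W_\IZ$ is finitely generated.} Let $z_1,\dots,z_n$ be the coordinates of $T$. Fix $i$, and let $\Omega_i\subseteq\Omega$ be the algebraic closure of $\kappa(z_j:j\neq i)$. The group $U_i=\cN\cap\Aut(\Omega/\Omega_i(z_i))$ is open in $\Aut(\Omega/\Omega_i(z_i))$. It corresponds to a smooth affine curve $C_i$ over $\Omega_i$, finite and separable over $\operatorname{Spec}\Omega_i[z_i^{\pm1}]$. Each $s\in\Sigma$ gives a continuous homomorphism
$$r_s:U_i\longrightarrow F\,,\qquad\tau\longmapsto s^{-1}\tau s|_V\,.$$

We claim that $r_s$ is unramified over $C_i$. An element $\tau$ of an inertia group at a closed point acts trivially on $\cO/\fq$, for a prime $\fq$ with $\trdeg\cO/\fq=n-1$. Then $(\tau-1)sV\subseteq J_\fq\cap sV$. By (V3), $r_s(\tau)$ is a transvection or the identity. It has finite order, so it is the identity.

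The maximal prime-to-$p$ quotient of $\pi_1(C_i)$ is topologically finitely generated \cite[XIII, 2.12]{SGA}. Hence there are only finitely many $r_s$, and an open subgroup $U_i'\subseteq U_i$ acts trivially on $W$. Let $C_i'$ be the corresponding affine curve. If $x$ is the image under some $s\in\Sigma$ of a monomial of $Z$, then $x$ has at most $b$ conjugates under $U_i'$, and they are constant multiples of $x$. So $x^{b!}$ is fixed by $U_i'$, and its $p^e$-th power is a unit on $C_i'$ for some $e$. The units on $C_i'$ form a finitely generated group modulo $\Omega_i^\times$. Thus the image of $W_\IZ$ in $\Omega^\times/\Omega_i^\times$ lies in a finitely generated $\IZ[1/p]$-module.

Since $\bigcap_i\Omega_i=\kappa$, the same holds for $W_\IZ$ itself, and $\dim W<\infty$. By (V2), finitely many $\rho_v$ separate the points of $W$. They map $W_\IZ$ into $\Lambda[1/N]$. So $W_\IZ$ also lies in a finitely generated $\IZ[1/N]$-module. As $p\nmid N$, it is finitely generated.

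\smallskip\noindent
\emph{Step 3: an invariant subspace.} Lift $W_\IZ$ to a subgroup of $\cO^\times$. The algebra it generates is $\Sigma$-stable. It defines an irreducible $n$-dimensional subvariety $Y$ of the torus with character group $W_\IZ$, and $\Sigma$ acts on $Y$ by affine automorphisms of that torus. Let $d=\dim\operatorname{St}$, and let $W_1\subseteq W$ be the span of the characters trivial on $\operatorname{St}$. Then $W_1$ is $\Sigma$-stable of codimension $d$. By Lemma \ref{lem:jets}, $\Sigma$ acts on it through a finite group.

The units in $W_1$ generate a field of transcendence degree $n-d$. Let $\Omega'$ be its algebraic closure in $\Omega$, and put $\cO'=\cO\cap\Omega'$. The space $V_1=V\cap W_1$ has dimension at least $n-d$, and independent monomials are algebraically independent. Hence $\dim V_1=n-d$ and $V/V_1=W/W_1$, and $\cO'$ is the integral closure of $Z'=\kappa[\Lambda'\cap V_1]$ in $\Omega'$. Comparing value groups gives $\rho_v(W_1)\subseteq V_1$. So every slope of $s$ preserves $V_1$, and induces on $V/V_1$ the map by which $s$ acts on $W/W_1$.

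We apply Lemma \ref{lem:finite} to the image of $\Sigma$ in $\Aut(\cO')$. Since $Z$ is a Laurent polynomial ring over $Z'$, automorphisms of $\cO'$ over $Z'$ extend to elements of $U$, and generic valuations of $\Omega'$ extend to generic valuations of $\Omega$. The slopes of $s$ on $\cO'$ are therefore restrictions to $V_1$ of its slopes on $\cO$. If two slopes $g,g'$ of $s$ differ by a map of rank one on $V_1$, then $g'g^{-1}$ is unipotent by Lemma \ref{lem:lin}(ii), because it is the identity on $V/V_1$. The lemma applies and gives $\Sigma V_1=V_1$. Hence every slope of $s$ equals $s$ on $V_1$, and $\Gamma$ acts on $V_1$ through a finite group.

\smallskip\noindent
\emph{Step 4: proof of (i) and (ii).} The groups $\Sigma$ and $\Gamma$ have the same image in $\GL(V_1)\times\GL(V/V_1)$. The image of $\cN$ is finite, so this common image is virtually nilpotent. The kernel $\Gamma_1$ of the map from $\Gamma$ is abelian. Thus $\Gamma$ is virtually solvable.

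A unipotent $h\in\Gamma$ fixes every vector with finite $\Gamma$-orbit, so $(h-1)V$ is orthogonal to all such vectors. By Lemma \ref{lem:lin}(iii), the images of $h-1$ and $h'-1$ are orthogonal for any two transvections $h,h'\in\Gamma$. Hence $I\subseteq I^\perp=M_\IQ$, and so $M_\IQ^\perp\subseteq I^\perp=M_\IQ$.

Each $h\in\Gamma_1$ is unipotent with $(h-1)V\subseteq V_1$, so it fixes $M_\IQ$ pointwise. This proves (i). Two slopes of the same $s\in\Sigma$ differ by an element of $\Gamma_1$, and therefore agree on $M_\IQ$. Now (V2) gives (ii), for all $s\in\Sigma$.

\smallskip\noindent
\emph{Step 5: proof of (iii).} Take a point of $\cZ_s\cap\cZ_{s'}$ whose closure has dimension at least $n-1$, and lift it to $\operatorname{Spec}\cO$ in the two ways given by $s$ and $s'$. The group $U$ is transitive on the primes over a given prime of $Z$, and a decomposition group induces all automorphisms of the residue field extension. So there are $\tau\in U$ and a prime $\fq_0$ with $\trdeg\cO/\fq_0\geq n-1$ such that $\tau s'\equiv s$ on $Z$ modulo $\fq_0$. Put $t=s^{-1}\tau s'$, $\fq=s^{-1}\fq_0$ and $J=J_\fq\cap W$. Then $(t-1)V\subseteq J$. It is enough to show that a slope $g$ of $t$ fixes $M_\IQ$.

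Let $\fq'=\fq\cap\cO'$ and let $\bar J$ be the image of $J$ in $W/W_1$. Since $\cO$ is integral over the ring generated by $\cO'$ and $Z$,
$$n-1\ \leq\ \trdeg\cO/\fq\ \leq\ \trdeg\cO'/\fq'+d-\dim\bar J\,.$$
If $\fq'=0$, then $J\cap W_1=0$ and $\dim J\leq1$. So $g$ is a transvection or the identity. If $\fq'\neq0$, then $\bar J=0$, so $(g-1)V\subseteq V_1$. On $V_1$ the map $g-1=t-1$ has rank at most one by (V3), so $g$ is unipotent by Lemma \ref{lem:lin}(ii). In both cases $(g-1)V\subseteq I$, and $g$ fixes $M_\IQ$.
\end{proof}

\section{Bimodules over quantum tori}\label{sec:bimod}

We now show that a finite bimodule whose tensor powers grow polynomially splits into pieces on which a coisotropic group of monomials acts in a linear way.

\subsection{Homogeneous components}~\\[.5em]
Let $M$ be coisotropic, and let $\Sp(M)$ be the group of automorphisms of $M_\IQ$ preserving $\omega$. For $\gamma\in\Sp(M)$ and $m\in M$ with $\gamma m\in M$, define an operator on any bimodule $X$ by
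$$w_{\gamma,m}(x)=(u^{\gamma m})^{-1}\,x\,u^m\,.$$
Let $X_\gamma$ be the set of $x\in X$ such that, for each such $m$, the vectors $w_{\gamma,m}^jx$, $j\geq0$, span a finite dimensional space.

\begin{lem}\label{lem:comp}
It is enough to test this condition for $m$ in a basis of $M_\IQ$. The $X_\gamma$ are sub-bimodules and are preserved by bimodule maps. The image of $X_\gamma\ot X'_{\gamma'}$ in $X\ot_BX'$ lies in $(X\ot_BX')_{\gamma\gamma'}$. If $X$ is finite, the sum of the $X_\gamma$ is direct.
\end{lem}
\begin{proof}
Up to scalars, $w_{\gamma,m}$ commutes with multiplication by monomials on both sides, and $w_{\gamma,m+m'}$ equals $w_{\gamma,m}w_{\gamma,m'}$. Since $\gamma$ preserves $\omega$, suitable powers of these operators commute exactly. This gives the first two claims. The third follows from
$$w_{\gamma\gamma',m}(x\ot x')=w_{\gamma,\gamma'm}(x)\ot w_{\gamma',m}(x')\,.$$
For the last, embed $X$ in $B^r$ as a left module. If $0\neq x\in X_\gamma$, the support of $x(u^m)^k$ is nonempty and stays at bounded distance from $k\gamma m$. For finitely many $\gamma$, choose $m$ with the $\gamma m$ distinct. These supports are then disjoint for large $k$.
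\end{proof}

For a finite bimodule $E$, let $r_j(E)$ be the sum of the ranks of the composition factors of $E^{\ot j}$, each isomorphism class being counted once. We write $X^\vee=\Hom_B(X,B)$ for the dual of $X$ as a left module.

\begin{thm}\label{thm:bimod}
Let $X$ and $X^\vee$ be finite bimodules, and put $E=B\oplus X\oplus X^\vee$. Assume that $r_j(E)$ is bounded by a polynomial in $j$. Then there are a coisotropic $M\subseteq\Lambda$ and a finite set $\Phi\subseteq\Sp(M)$, generating a virtually nilpotent group, such that
$$X=\bigoplus_{\gamma\in\Phi}X_\gamma\,.$$
If $\Sp(\omega)$ has no unipotent element other than $1$, one can take $M=\Lambda$.
\end{thm}

The proof occupies the rest of this section.

\subsection{Reduction modulo primes}~\\[.5em]
The bimodules $X$ and $X^\vee$ are finitely presented, and projectivity is witnessed by finitely many equations. So there is a finitely generated subring $\sR\subseteq\IC$ containing the $q_{ij}^{\pm1}$, and a bimodule $X_\sR$ over the quantum torus $B_\sR$ that gives $X$ by extension of scalars, such that $X_\sR$ and $X_\sR^\vee$ are finitely generated projective on both sides. Write $E_\sR=B_\sR^re$ as a left module, with $e$ an idempotent matrix. The rows $x_1,\dots,x_r$ of $e$ are left generators. We shall enlarge $\sR$ finitely many times.

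Let $\fp$ be a maximal ideal of $\sR$, and $\kappa$ an algebraic closure of the finite field $\sR/\fp$. The radical $\Lambda'$ of $\beta$ modulo $\fp$ has finite index in $\Lambda$. The centre $Z$ of $B_\kappa$ is spanned by the $u^m$ with $m\in\Lambda'$, and rescaling these identifies $Z$ with $\kappa[\Lambda']$. The algebra $B_\kappa$ is free over $Z$, and its geometric fibres are matrix algebras. We use the notation of \S\ref{sec:corr}.

The reduction $E_\kappa$ is a module over $Z\ot Z$. Let $S(E)$ be the set of $s\in\Aut(\cO)$ such that $\Omega\ot_{Z\ot Z}E_\kappa\neq0$, the tensor product being taken along \eqref{point}. Since $E_\kappa$ is finitely generated projective over both copies of $Z$, each irreducible component of its support is finite and surjective over both factors of $T\times T$. So these components are exactly the $\cZ_s$ with $s\in S(E)$.

\begin{lem}\label{lem:growth}
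The set $S=S(E)$ satisfies $U\subseteq S=S^{-1}=USU$, and $|S^j/U|$ is bounded by a polynomial in $j$.
\end{lem}
\begin{proof}
The correspondence $\cZ_s$ depends only on $UsU$, and $S(B)=U$. The annihilators of $X_\kappa$ and $X_\kappa^\vee$ in $Z\ot Z$ are exchanged by the flip, which takes $\cZ_s$ to $\cZ_{s^{-1}}$. This gives the first claim.

Next, $S(E')S(E'')\subseteq S(E'\ot_BE'')$ for tensor powers $E',E''$ of $E$. Indeed, let $s\in S(E')$ and $s'\in S(E'')$. The fibre of $E'_\kappa$ at $(1,s)$ and the fibre of $E''_\kappa$ at $(s,ss')$ are nonzero right and left modules over the matrix algebra $B_\kappa\ot_{Z,s}\Omega$. Their tensor product over it is a nonzero quotient of the fibre of $E'_\kappa\ot_{B_\kappa} E''_\kappa$ at $(1,ss')$. Hence $S^j\subseteq S(E^{\ot j})$.

Fix $j$. Let $k\subseteq\IC$ be a finitely generated field containing $\sR$, over which a composition series of $E^{\ot j}$ and the isomorphisms between its factors are defined. Choose a discrete valuation ring $\mathfrak o$ of $k$ dominating $\sR_\fp$. By a lattice in a $B_k$-bimodule we mean a spanning $B_{\mathfrak o}$-sub-bimodule that is finitely generated on the left. The reduction of a lattice has rank at most that of the bimodule, because independent elements lift to independent elements. By the Brauer--Nesbitt argument, the class of the reduction in the Grothendieck group of left finitely generated bimodules does not depend on the lattice, and is additive in exact sequences.

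Let $z$ be one of the $n$ coordinates of $T$. Consider the characteristic polynomial of right multiplication by $z$ on $E_\kappa^{\ot j}$, over the fraction field of the left copy of $Z$. By the previous paragraph it is a product of polynomials attached to the composition factors of $E^{\ot j}$, and isomorphic factors give the same polynomial. It therefore has at most $[\Lambda:\Lambda']\,r_j(E)$ distinct roots. For $s\in S(E^{\ot j})$ the element $s(z)$ is a root, and the coset $sU$ is determined by the images of the coordinates. So $|S^j/U|\leq([\Lambda:\Lambda']\,r_j(E))^n$.
\end{proof}

The commutation relations become roots of unity modulo $\fp$, but the slopes still remember them. We see this with the trailing coefficient modules of Brookes and Groves \cite{BrGr}.

\begin{lem}\label{lem:slopes}
After enlarging $\sR$, there is a finite subset $\cS\subseteq\Sp(\omega)$ that contains the slopes of all elements of $S(E)$, for every $\fp$.
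\end{lem}
\begin{proof}
The algebra $Q=B\ot B^{op}$ is a quantum torus with lattice $\Lambda\oplus\Lambda$. For a real linear form $\xi$ on this lattice, let $Q_{>0}$ and $Q_{\geq0}$ be the spans of the monomials on which $\xi$ is positive, respectively non-negative. Let $E^0$ be the span of $x_1,\dots,x_r$. We use the same notation over $\kappa$.

Suppose that $E^0\subseteq Q_{>0}E^0$ in $E_\kappa$. We claim that $\xi$ is not of the form $(v|_V,v\circ s|_V)$ with $s\in S(E)$. By iteration, each $x_j$ is a combination of the $x_i$ with monomials of arbitrarily large $\xi$-degree. Multiply the $x_j$ by a monomial basis of $Q$ over $Z\ot Z$. We get generators of $E_\kappa$ over $Z\ot Z$, each of which is a combination of the generators with coefficients in $(Z\ot Z)_{>0}$. By the determinant trick an element of $1+(Z\ot Z)_{>0}$ annihilates $E_\kappa$. If $\xi=(v|_V,v\circ s|_V)$, its image under \eqref{point} has valuation zero, so $s\notin S(E)$. This proves the claim.

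Since $E_\sR$ is a Noetherian left module, there are relations
$$x_ju_i^d=\sum_{k<d}b_{ijk}\,x_ju_i^k\,,\qquad b_{ijk}\in B_\sR\,.$$
Let $g$ be the slope of $s\in S(E)$ at $v$, and put $\nu=v|_V$ and $\xi=(\nu,\nu\circ g)$. By the claim, for each $i$ one of these relations has, modulo $\fp$, two monomials of minimal $\xi$-degree. As $\nu$ is injective, the $i$-th column of $g$ is $(a-a')/(k'-k)$ for exponents $(a,k)$, $(a',k')$ in that relation. So all slopes lie in a finite set $\cS_0\subseteq\operatorname{End}(V)$ independent of $\fp$.

Choose $m_0\in\Lambda$ such that the $gm_0$, $g\in\cS_0$, are distinct. The hyperplanes $\nu(gm_0)=\nu(g'm_0)$ divide $V_\IR^*$ into finitely many chambers. Fix a generic $\nu_c$ in each chamber $c$. For generic $v$ over $\nu$, list the valuations of the conjugates of $sm_0$ in increasing order. By the Newton polygon they are continuous functions of $\nu$, and each takes values among the $\nu(gm_0)$. On a chamber each is therefore given by a single $g$. Hence every slope of $s$ is attained at a valuation over one of the $\nu_c$.

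Now work over $\IC$, with $\xi=(\nu_c,\nu_c\circ g)$ and $g\in\cS_0$. The quotient $Q_{\geq0}E^0/Q_{>0}E^0$ has dimension at most $\rk E$. Indeed, take a nontrivial left $B$-linear relation among elements of $Q_{\geq0}E^0$, and multiply it by a monomial so that its least $\nu_c$-degree is zero. The constant terms then give a nontrivial relation in the quotient. The monomials with exponent $(-gm,m)$ act invertibly on this quotient. If it is nonzero, taking determinants shows that their commutators $\beta(gm,gm')\beta(m,m')^{-1}$ are roots of unity, that is, $g\in\Sp(\omega)$.

So $E^0\subseteq Q_{>0}E^0$ for each $c$ and each $g\in\cS_0\setminus\Sp(\omega)$. These are finitely many relations, and we enlarge $\sR$ to contain their coefficients. By the claim, $\cS=\cS_0\cap\Sp(\omega)$ contains all slopes.
\end{proof}

\subsection{Return to characteristic zero}~\\[.5em]
Choose $N$ with $\cS\subseteq\GL(\Lambda[1/N])$, and invert $N\cdot(n+1)!$ in $\sR$. Theorem \ref{thm:corr} then applies to $S(E)$ for every $\fp$. The set of slopes of $S(E)$ is a subset of the finite set $\cS$, so it is the same for all $\fp$ in some Zariski dense set $\mathcal P$ of maximal ideals. Let $\Gamma$ be the group generated by this common set, let $M=M(\Gamma)$, and let $\Phi\subseteq\Sp(M)$ consist of the restrictions of these slopes to $M_\IQ$. Then $M$ is coisotropic and $\langle\Phi\rangle$ is virtually nilpotent. By \eqref{defM}, $M=\Lambda$ if $\Sp(\omega)$ has no nontrivial unipotent element.

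Fix $\fp\in\mathcal P$. For $\gamma\in\Phi$ let $\cZ^\gamma$ be the union of the $\cZ_s$, $s\in S(E)$, with $s|_{M_\IQ}=\gamma$. By Theorem \ref{thm:corr}(iii), distinct $\cZ^\gamma$ meet in dimension at most $n-2$. View $E_\kappa$ as a vector bundle on $T$ through the left action. Outside a closed set of codimension at least two, it splits into summands supported on the $\cZ^\gamma$. The projectors extend to $T$, since $T$ is normal. They commute with both actions of $B_\kappa$, since generically they come from $Z\ot Z$. We obtain a decomposition of bimodules
$$E_\kappa=\bigoplus_{\gamma\in\Phi}E_\kappa^\gamma\,,\qquad \operatorname{supp}E_\kappa^\gamma=\cZ^\gamma\,.$$
A suitable power of $w_{\gamma,m}$ lies in $Z\ot Z$ and is constant on each component of $\cZ^\gamma$. So $w_{\gamma,m}$ acts on $E_\kappa^\gamma$ as an invertible operator that is algebraic over $\kappa$. As $\kappa$ is algebraic over a finite field, this operator has finite order.

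That order depends on $\fp$, but the following bound does not. It is in the spirit of the lattice criterion of G\'erard and Levelt \cite{GL}. Supports are taken in $B_\kappa^r$.

\begin{lem}\label{lem:bound}
Let $m\in M$ be such that the $\gamma m$, $\gamma\in\Phi$, are distinct elements of $M$. Let $x\in E_\kappa$ have component $y$ in $E_\kappa^\gamma$, and put $w=w_{\gamma,m}$. For all $j\geq0$, the support of $w^jy$ lies in the convex hull of the supports of $x,wx,\dots,w^{2r-1}x$.
\end{lem}
\begin{proof}
Let $D$ be the quotient division ring of $B_\kappa$. A generic $\nu$ defines a valuation on $D$, with valuation ring $D^\circ$, maximal ideal $\mathfrak m$ and residue field $\kappa$. It is enough to prove, for each such $\nu$, that
\begin{equation}\label{span}
w^jy\in\sum_{i<2r}D^\circ\,w^ix\,.
\end{equation}

The operator $w$ is semilinear for conjugation by a monomial, which preserves the valuation and is trivial on the residue field. So the skew polynomial ring $D[w]$ acts on $D\ot_{B_\kappa}E_\kappa$, a space of dimension at most $r$. Call a polynomial primitive if it lies in $D^\circ[w]$ and has nonzero reduction in $\kappa[w]$. Since $\kappa[w]$ is a domain, Gauss's lemma holds: if $f''=f'f$ with $f$ and $f''$ primitive, then $f'$ is primitive.

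Put $y'=x-y$. Let $f$ and $f'$ be primitive generators of the left ideals of $D[w]$ that annihilate $y$ and $y'$. Both have degree at most $r$. For a suitable $\ell$ we have $w^\ell y=y$, while on each $E_\kappa^{\gamma'}$ with $\gamma'\neq\gamma$ the operator $w^\ell$ is left multiplication by a nonconstant central monomial $\zeta_{\gamma'}$. Thus $f$ is a right factor of $w^\ell-1$, and its leading coefficient is a unit. Also $f'$ is a right factor of $\prod_{\gamma'}(w^\ell-\zeta_{\gamma'})$. No $\zeta_{\gamma'}$ has valuation zero, so a primitive multiple of this product reduces to a single term. Hence $f'$ reduces to $cw^k$ for some $c\in\kappa^\times$ and $k\geq0$.

The module $\cL=\sum_{i<\deg f}D^\circ w^iy$ contains every $w^jy$ and satisfies $w\cL=\cL$. Moreover $f'x=f'y\equiv cw^ky$ modulo $\mathfrak m\cL$. So the vectors $w^if'x$ with $i<\deg f$ span $\cL/\mathfrak m\cL$. By Nakayama's lemma they generate $\cL$, which gives \eqref{span}.
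\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bimod}]
Choose a basis $m_1,\dots,m_k$ of $M_\IQ$ consisting of vectors as in Lemma \ref{lem:bound}. Let $x$ be one of the generators $x_1,\dots,x_r$ of $E_\sR$. Let $\Pi$ be the convex hull of the supports of all $w_{\gamma,m_i}^jx$ with $\gamma\in\Phi$, $i\leq k$ and $j<2r$. Put $d=r\,|\Pi\cap\Lambda|$. Consider the following conditions on vectors $y_\gamma\in B^r$:
$$y_\gamma e=y_\gamma\,,\qquad x=\sum_{\gamma\in\Phi}y_\gamma\,,\qquad
\operatorname{supp}(w_{\gamma,m_i}^jy_\gamma)\subseteq\Pi\quad(i\leq k,\ 0\leq j\leq d)\,.$$
They form a finite system of linear equations over $\sR$ in the coefficients of the $y_\gamma$. By Lemma \ref{lem:bound} it is solvable modulo every $\fp\in\mathcal P$. Since $\mathcal P$ is dense, it is solvable over $\IC$.

For a solution, the $d+1$ vectors $w_{\gamma,m_i}^jy_\gamma$ with $j\leq d$ lie in a space of dimension $d$, so they are dependent. By Lemma \ref{lem:comp}, $y_\gamma\in E_\gamma$. Hence $E=\bigoplus_{\gamma\in\Phi}E_\gamma$, and the same holds for the summand $X$.
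\end{proof}

\section{Hopf--Galois extensions of quantum tori}\label{sec:HG}

\subsection{The structure theorem}~\\[.5em]
The group $\Lambda$ acts on any algebra containing $B$, by conjugation with the monomials. Let $M$ be coisotropic. The fixed ring $B_0=B^M$ is spanned by the $u^a$ with $\beta(a,M)=1$. These exponents form a subgroup $\Lambda_0\subseteq M$. So $B_0$ is the coordinate ring of a commutative torus, on which $\Lambda/M$ acts by translations. Let $\widehat M$ be the quotient of $\Hom(M,\IC^\times)$ by the characters $\beta(\cdot,a)$, $a\in\Lambda$.

\begin{thm}\label{thm:structure}
Let $A$ be a principal $H$-bundle of polynomial growth over the simple quantum torus $B$. There are a coisotropic $M\subseteq\Lambda$ and a virtually nilpotent group $\overline\Gamma\subseteq\Sp(M)$ with the following properties.
\begin{enumerate}[(i)]
\item $A=\bigoplus_{\gamma\in\overline\Gamma}A_\gamma$ is an algebra grading. Its neutral component $A_1$ is the subalgebra on which $M$ acts locally finitely.
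\item The generalised weights of $M$ define a grading of $A_1$ by $\widehat M$.
\item The neutral component of this second grading is $P\ot_{B_0}B$, where $P\subseteq A$ is the subalgebra on which $M$ acts locally unipotently. For each finite dimensional comodule $L$, the space $P_L=P\,\square_HL$ is a finitely generated projective right $B_0$-module with a compatible action of $\Lambda$.
\end{enumerate}
The components of both gradings are sub-bimodules and $H$-subcomodules. If $\Sp(\omega)$ has no nontrivial unipotent element, one can take $M=\Lambda$.
\end{thm}
\begin{proof}
Choose a finite dimensional subcoalgebra $C$ that contains $1$ and generates $H$. Then $X=A(C)$ generates $A$. The bimodule $E=B\oplus X\oplus X^\vee$ is $X_L$ for a finite dimensional comodule $L$. If $C'$ is the coefficient coalgebra of $L$, then $L^{\ot j}$ embeds in a direct sum of copies of $C'^j$. Hence $r_j(E)\leq\rk A(C'^j)$, and Theorem \ref{thm:bimod} applies. Together with Lemma \ref{lem:comp} it gives (i), with $\overline\Gamma=\langle\Phi\rangle$. The components are subcomodules because the operators $w_{\gamma,m}$ are colinear.

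The rest holds for any coisotropic $M$. The abelian group $M$ acts locally finitely on $A_1$ by comodule algebra automorphisms. So $A_1$ is the direct sum of its generalised weight spaces, and weights multiply. Right multiplication by $u^a$ is a bijection that shifts weights by $\beta(\cdot,a)$. This gives (ii), and shows that the neutral component is $\bigoplus_{a\in\Lambda/\Lambda_0}Pu^a=P\ot_{B_0}B$. Consequently $P_L\ot_{B_0}B$ is a direct summand of $X_L$. Since $B$ is free over $B_0$ with $1$ in a basis, $P_L$ is finitely generated and projective.
\end{proof}

\subsection{Irreducible bundles}~\\[-1.3em]
\begin{defi}
Let $M$ be coisotropic. A \textbf{$q$-difference torsor} for $M$ is a principal $H$-bundle $B_0\subseteq P$ with $B_0$ central in $P$, together with an action of $\Lambda/M$ by comodule algebra automorphisms that extends the action on $B_0$. It is \emph{irreducible} if $P^\Lambda=\IC$. It is \emph{reduced} if no nonzero element of $\Lambda/M$ acts locally finitely on $P$.
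\end{defi}

When $H=\cO(G)$ and $P$ is commutative, this is a $G$-torsor on the torus $\operatorname{Spec}B_0$ with commuting lifts of the translations. In other words, it is an integrable system of linear $q$-difference equations with group $G$. To any $q$-difference torsor we attach the algebra
$$A(M,P)=P\ot_{B_0}B\,,\qquad (f\ot u^a)(f'\ot b)=f\,(a\cdot f')\ot u^ab\,.$$
Its canonical map is $\chi_P\ot\mathrm{id}_B$, so it is a principal $H$-bundle over $B$. We have $A(M,P)^M=P$, and the commutant of $B$ is $P^\Lambda$. If $P$ is commutative then $\rk X_L=\dim L$, so $A(M,P)$ has polynomial growth.

We call $H$ of \textbf{adjoint type} if it is cosemisimple and generated by the coefficients of the comodules $L\ot L^*$, with $L$ simple. Examples are $\cO(G)$ for a semisimple group $G$ with trivial centre, its twists, and its Drinfeld--Jimbo deformations at parameters that are not roots of unity.

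\begin{thm}\label{thm:irr}
Let $H$ be of adjoint type, and let $A$ be an irreducible principal $H$-bundle of polynomial growth over $B$.
\begin{enumerate}[(i)]
\item $A\simeq A(M,P)$ for a unique coisotropic $M$ and a reduced irreducible $q$-difference torsor $P$, unique up to isomorphism. The gauge group of $A$ is trivial.
\item $H$ has a cotriangular form $R$ for which $P$ is quasi-commutative, that is,
$$ff'=f'_{(0)}f_{(0)}\,R(f_{(1)}\ot f'_{(1)})\qquad(f,f'\in P)\,.$$
\item The finite dimensional $H$-comodules are monoidally equivalent to the representations of a reductive group $G$. The representation corresponding to $L$ has dimension $\rk X_L$.
\item If $\rk X_L=\dim L$ for all $L$, then $H$ is a $2$-cocycle twist of $\cO(G)$, and $A$ is the corresponding twist of $A(M,P_0)$ for a commutative torsor $P_0$.
\end{enumerate}
\end{thm}
\begin{proof}
The bimodule maps $B\to X_L$ form the space $A^B\,\square_HL$, which by irreducibility is the space of coinvariants of $L$. By duality, the functor $L\mapsto X_L$ is fully faithful. In particular, for simple $L$ the endomorphisms of $X_L$ are scalars.

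Consider a grading of $A$ by a group, whose components are sub-bimodules and subcomodules. For simple $L$, the bimodule $X_L$ is indecomposable and hence homogeneous. So $X_{L\ot L^*}=X_L\ot_BX_{L^*}$ is homogeneous. It contains $B$, so its degree is neutral. As $H$ is of adjoint type, the grading is trivial. In the same way a gauge transformation acts by a scalar on $X_L$ and trivially on $X_{L\ot L^*}$, so it is the identity.

Theorem \ref{thm:structure}(i) now shows that a coisotropic subgroup acts locally finitely on $A$. Let $M$ be the set of all $m\in\Lambda$ that act locally finitely. It is a subgroup with torsion free quotient and contains a coisotropic subgroup, so it is coisotropic. The grading by $\widehat M$ is trivial too, and thus $A=P\ot_{B_0}B$. For $m\in M$, the unipotent Jordan factor of the action of $m$ is a comodule algebra automorphism that fixes $B$. It is therefore the identity. Hence $P=A^M$, and $B_0$ is central in $P$.

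We have $\chi_A=\chi_P\ot\mathrm{id}_B$ and $B$ is free over $B_0$, so $\chi_P$ is bijective. The module $P$ is a direct sum of modules $P_L$, one of which is $B_0$, so it is faithfully flat. Thus $P$ is a $q$-difference torsor and $A=A(M,P)$. It is reduced by the choice of $M$, and $P^\Lambda=A^B=\IC$. Conversely, in any presentation of $A$ by a reduced torsor, $M$ is the set of elements acting locally finitely and $P=A^M$. This proves (i).

The functor $L\mapsto P_L$ is monoidal, with values in $\Lambda/M$-equivariant vector bundles on $\operatorname{Spec}B_0$. It is fully faithful, because a morphism $P_L\to P_{L'}$ extends to a bimodule map $X_L\to X_{L'}$. The flip of vector bundles therefore comes from a symmetric braiding on the comodules. Such a braiding is given by a cotriangular form $R$, through
$$l\ot l'\longmapsto R(l'_{(-1)}\ot l_{(-1)})\,l'_{(0)}\ot l_{(0)}\,.$$
Apply the equality of the flip and the braiding to $\delta(f')\ot\delta(f)$, and then apply the counit to the comodule factors. The result is (ii).

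Taking the fibre of $P_L$ at a point gives a symmetric fibre functor. Tannakian reconstruction \cite{DM} gives (iii); the group is reductive because the category is semisimple and finitely generated. In (iv), the forgetful functor of $H$ is a fibre functor on the representations of $G$ that preserves dimensions. By semisimplicity it is isomorphic, as a linear functor, to the standard one, so it is given by a $2$-cocycle. Untwist $P$ by this cocycle \cite{ABPS}. The result $P_0$ has a functor of associated bundles that is symmetric for the usual flip, and so it is commutative.
\end{proof}

\begin{cor}\label{cor:class}
Let $G$ be a connected semisimple group with trivial centre. The construction $A(M,P)$ gives a bijection between
\begin{itemize}
\item pairs consisting of a coisotropic $M\subseteq\Lambda$ and an isomorphism class of reduced irreducible commutative $q$-difference $G$-torsors for $M$, and
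\item isomorphism classes of irreducible principal $\cO(G)$-bundles of polynomial growth over $B$.
\end{itemize}
\end{cor}
\begin{proof}
It remains to see that the form $R$ of Theorem \ref{thm:irr}(ii) is trivial. It makes a simple comodule $L$ into a Yetter--Drinfeld module, that is, a finite dimensional $\cO(G)$-module that is equivariant for conjugation. The support of $L$ is a finite conjugation invariant subset of $G$, hence is $\{1\}$. So the augmentation ideal acts nilpotently, and maps $L$ into a proper subrepresentation. It therefore acts by zero, and $R=\varepsilon\ot\varepsilon$.
\end{proof}

Let $G$ be any connected semisimple group, and $A$ an irreducible $\cO(G)$-bundle of polynomial growth. The invariants of the finite centre $Z(G)$ form a bundle of the same kind for $G/Z(G)$. So $A$ is a covering, with group $Z(G)$, of one of the bundles in Corollary \ref{cor:class}. Lifts along central extensions are studied, for $C^*$-algebras, in \cite{Wag}. The same passage to the adjoint group gives two non-existence results.

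\begin{cor}\label{cor:DJ}
Let $G\neq1$ be connected semisimple, and let $t\in\IC^\times$ not be a root of unity. No simple quantum torus carries an irreducible principal bundle of polynomial growth for the Drinfeld--Jimbo Hopf algebra $\cO_t(G)$.
\end{cor}
\begin{proof}
Such a bundle restricts to one for the Hopf subalgebra $\cO_t(G/Z(G))$, which is of adjoint type. Let $\varrho$ be half the sum of the positive roots, and $L_j$ the simple comodule of highest weight $2j\varrho$. Its quantum dimension is
$$d_j=\prod_{\alpha>0}\frac{t^{(2j+1)(\varrho,\alpha)}-t^{-(2j+1)(\varrho,\alpha)}}{t^{(\varrho,\alpha)}-t^{-(\varrho,\alpha)}}\,.$$
The squared norm of a simple object is invariant under monoidal equivalences \cite[\S2.1]{ENO}, and for $L_j$ it equals $d_j^2$. By Theorem \ref{thm:irr}(iii), $d_j=\pm\rk X_{L_j}$. As $L_j\subseteq L_1^{\ot j}$, these integers are polynomially bounded. Since $t$ is not a root of unity, the field $\IQ(t)$ has an absolute value with $|t|\neq1$. For this absolute value $|d_j|$ grows exponentially, while $|d_j|\leq\rk X_{L_j}$. This is a contradiction.
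\end{proof}

\begin{cor}\label{cor:generic}
Suppose that $\Sp(\omega)$ has no nontrivial unipotent element. This holds if $n\geq3$ and the $q_{ij}$, $i<j$, are multiplicatively independent. Then $B$ carries no irreducible principal $\cO(G)$-bundle of polynomial growth, for any connected semisimple $G\neq1$.
\end{cor}
\begin{proof}
We may assume that $G$ has trivial centre. By the last claim of Theorem \ref{thm:structure}, the proof of Theorem \ref{thm:irr} gives $M=\Lambda$. Then $P=P^\Lambda=\IC$ and $G=1$. If the $q_{ij}$ are independent, an element of $\Sp(\omega)$ acts trivially on $\bigwedge^2V$. For $n\geq3$ it is then $\pm1$.
\end{proof}

\subsection{The gauge group and examples}~\\[.5em]
The gauge group of $A(M,P)$ is computed by restriction to $P=A(M,P)^M$. It consists of the gauge transformations of $B_0\subseteq P$ that commute with $\Lambda$. For quasi-commutative $P$ it is thus the $\Lambda$-invariant part of the gauge group of \cite{ALP}. In general the following holds, with no assumption on growth.

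\begin{prop}\label{prop:gauge}
The gauge group of a principal $H$-bundle over $B$ is a linear algebraic group.
\end{prop}
\begin{proof}
A simple bimodule has countable dimension, so its endomorphisms are scalars. A finite bimodule has finite length, and hence a finite dimensional endomorphism algebra. Let $C$ contain $1$ and generate $H$. Restriction identifies $\Aut_B(A)$ with the set of colinear bimodule automorphisms $F$ of $A(C)$ such that $F(1)=1$ and each $F^{\ot j}$ preserves the kernel of $A(C)^{\ot j}\to A(C^j)$. These conditions define a closed submonoid, hence a closed subgroup, of the algebraic group of bimodule automorphisms of $A(C)$.
\end{proof}

\begin{ex}\label{ex:exist}
\textit{Irreducible bundles exist for every adjoint group.}
Suppose that $a^\perp$ is a hyperplane of $V$ for some $a\in\Lambda$. This is always so for $n=2$. Then $M=\Lambda\cap a^\perp$ is coisotropic, and $B_0$ contains a nontrivial power $z$ of $u^a$. A generator of $\Lambda/M$ multiplies $z$ by a number $q$ that is not a root of unity.

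Let $G\neq1$ be connected semisimple of rank $l$, with trivial centre and simple root vectors $e_1,\dots,e_l$. Let $\lambda$ be the cocharacter that takes the value $1$ on each simple root. Put
$$\mathbf a(z)=\lambda(z^l)\exp\big(ze_1+z^2e_2+\dots+z^le_l\big)\in G(\IC[z^{\pm1}])\,.$$
Lift the generator of $\Lambda/M$ to $\operatorname{Spec}B_0\times G$ by left multiplication with $\mathbf a(z)$, and let $P=B_0\ot\cO(G)$. We show that $P^\Lambda=\IC$.

The ring $B_0$ is a direct sum of monomial multiples of $\IC[z^{\pm1}]$, and $B_0^\Lambda=\IC$. So it is enough to show that
$$c\,f(qz)=\mathbf a(z)f(z)\,,\qquad c\in\IC^\times\,,$$
has no nonzero Laurent polynomial solution with values in a nontrivial irreducible representation. Write $f=\sum f_j$ according to the weights of $\lambda$. The lowest nonzero component satisfies $cf_j(qz)=z^{lj}f_j(z)$. This forces $j=0$ and $f_0=z^kx$, with $x\neq0$ a constant vector. The next component satisfies
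$$cf_1(qz)-z^lf_1(z)=z^{l+k}\sum_{i=1}^lz^ie_ix\,.$$
If $f_1\neq0$, the highest and lowest powers of $z$ on the left differ by at least $l$, which is impossible on the right. So $e_ix=0$ for all $i$. Then $x$ is a highest weight vector of $\lambda$-weight zero, and the representation is trivial. Hence $A(M,P)$ is an irreducible principal $\cO(G)$-bundle with $\rk X_L=\dim L$.
\qed\end{ex}

\begin{ex}\label{ex:two}
\textit{The noncommutative two-torus.}
Let $n=2$, and let $G\neq1$ be connected semisimple with trivial centre. For an irreducible bundle $M\neq\Lambda$, so $M$ is generated by a primitive vector. After a monomial change of generators we have $vu=quv$ and $B_0=\IC[u^{\pm1}]$. An irreducible torsor is automatically reduced, since otherwise all of $\Lambda$ would act locally finitely. Every $G$-torsor on $\IC^\times$ is trivial, so the torsor is given by a loop $\mathbf a$, and the bundle is \eqref{intro}.

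Thus the irreducible principal $\cO(G)$-bundles of polynomial growth are classified by a point of $\mathbb P^1(\IQ)$ together with a loop $\mathbf a\in G(\IC[z^{\pm1}])$, taken modulo
$$\mathbf a(z)\sim h(qz)\,\mathbf a(z)\,h(z)^{-1}\,,\qquad h\in G(\IC[z^{\pm1}])\,.$$
The loops that occur are those for which $f(qz)=\mathbf a(z)f(z)$ has no nonzero Laurent polynomial solution in any nontrivial irreducible representation of $G$. By Example \ref{ex:exist}, every rational direction occurs.
\qed\end{ex}

\end{document}
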